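\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ha}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear Factors of Monic Matrix Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all lists of degrees of elementary divisors that force a monic complex matrix polynomial of size $m$ and degree $n$ to be a product of linear factors. The same conditions describe all determinants that force such a factorization. We also solve the corresponding problem for a single linear factor, that is, for the solvability of a unilateral matrix equation. The proofs apply matroid intersection to Jordan chains. As a consequence, $(m-1)n$ distinct eigenvalues always guarantee a complete factorization, and this number is optimal.
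\end{abstract}

\maketitle

\section*{Introduction}

A basic question about a matrix polynomial
$$
P(z)=z^n+P_1z^{n-1}+\dots+P_n,\qquad P_i\in\mathrm{Mat}_m(\C),
$$
is whether it obeys the fundamental theorem of algebra. It may fail to do so. Linear right divisors $z-Z$ of $P$ correspond to solutions of the equation $Z^n+P_1Z^{n-1}+\dots+P_n=0$, and $Z^2=J$ has no solution if $J$ is the nilpotent Jordan block of size two. The classical positive results are stated in terms of the degrees of the elementary divisors of $P$, which are read off from its Smith normal form. In this paper we determine exactly which lists of degrees guarantee a factorization $P=(z-Z_n)\cdots(z-Z_1)$.

We first recall what is known. Such a factorization exists if $\det P$ has simple roots~\cite{DTW76}, and more generally if all elementary divisors are linear~\cite{MM75,GLR82}. It still exists if they all have degree at most two; see the papers of Krupnik~\cite{Kru91,Kru92}, and~\cite{Kaz81} for the work of Kazimirskii's school. Elementary divisors of higher degree were considered by Shavarovskii~\cite{Shv00,Shv12}. There are also criteria for a given polynomial to have a monic divisor~\cite{Kaz80,GLR82}. These involve its eigenvectors and generalized eigenvectors, and do not say which spectral data are enough on their own. To our knowledge, no necessary and sufficient condition on the degrees has been given before.

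Our answer is the following. Let $m,n\ge2$, and let $s=(s_c)$ be a partition of $mn$. Write $N_k$ for the number of its parts equal to $k$, and put $E=\sum_c\max(s_c-2,0)$. Then all monic polynomials whose elementary divisors have degrees $s_c$ are products of linear factors if and only if at least one of the following holds:
\begin{enumerate}
\item[(A)] $E\le1$;
\item[(B)] all parts are at most $3$, \ $N_3<n$, \ and \ $2N_2+3N_3<4n$;
\item[(C)] $E+N_2<n$.
\end{enumerate}
The same statement is true if the $s_c$ are the multiplicities of the roots of a prescribed determinant, wherever these roots lie. For a single linear divisor the exact condition is $E<n$. Thus quadratic elementary divisors never affect whether a first factor is guaranteed, but they do affect whether the process can be completed.

The method is combinatorial. A linear divisor is obtained from a basis of $\C^m$ made of initial segments of Jordan chains. We produce such bases with the matroid intersection theorem of Edmonds~\cite{Edm70}. To continue the induction we need a basis that shortens the right chains. The obstructions to this form a lattice, as in the Dulmage--Mendelsohn theory of bipartite graphs~\cite{DM58}, and the constant $4$ in (B) comes from its elements of height two. In one extreme case we have to take the next factor from the left instead of the right.

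Section 1 recalls the spectral description of divisors and shows how to construct polynomials with prescribed Jordan chains. Section 2 treats a single linear divisor. Section 3 contains the classification and its consequences. In section 4 we compare the results with earlier work and list what remains open.

\section{Jordan chains}

This section fixes the language used in the paper. Propositions and lemmas on standard pairs are close to those of~\cite{GLR82}; we include the short proofs.

\subsection{Standard pairs}

Put $Y=\C^m$, and let $\Pc_n$ be the set of monic $m\times m$ matrix polynomials of degree $n$. We say that $P\in\Pc_n$ \emph{splits} if it is a product of $n$ elements of $\Pc_1$. The Smith normal form of $P$ gives an isomorphism of $\C[z]$-modules
\begin{equation}\label{smith}
Y[z]/PY[z]\simeq\bigoplus_c\C[z]/(z-a_c)^{s_c},\qquad\sum_cs_c=mn.
\end{equation}
The polynomials $(z-a_c)^{s_c}$ are the \emph{elementary divisors} of $P$; the eigenvalues $a_c$ need not be distinct. We call the partition $s=(s_c)$ the \emph{type} of $P$. The transpose $P^t$ has the same type, and it splits if and only if $P$ does.

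Consider the module
$$
V_P=\{f\in Y(z)\mid Pf\in Y[z]\}\,/\,Y[z].
$$
Multiplication by $P$ identifies it with~\eqref{smith}. Let $X\colon V_P\to Y$ send $f$ to the coefficient of $z^{-1}$ in its expansion at infinity. For any $\C[z]$-module $V$ and any linear map $X\colon V\to W$ we write
$$
X^{(k)}\colon V\to W^k,\qquad v\mapsto\bigl(Xv,\,X(zv),\,\dots,\,X(z^{k-1}v)\bigr).
$$

\begin{prop}\label{pairs}
Let $P\in\Pc_n$.
\begin{enumerate}
\item The map $X^{(n)}\colon V_P\to Y^n$ is bijective.
\item Every pair $(V,X\colon V\to Y)$ with bijective $X^{(n)}$ is isomorphic to the pair of some element of $\Pc_n$.
\item If $P=QR$ with $Q$ and $R$ monic, then $V_R\subset V_P$ and $V_P/V_R\simeq V_Q$.
\item If $X$ maps a submodule $U\subset V_P$ bijectively onto $Y$, then $U=V_R$ for a right divisor $R\in\Pc_1$ of $P$.
\end{enumerate}
\end{prop}

\begin{proof}
An element $v\in V_P$ is represented by the series $f_v=\sum_{k\ge0}X(z^kv)z^{-k-1}$. If $X^{(n)}v=0$, then $Pf_v$ is a polynomial vanishing at infinity, so $v=0$. Since $\dim V_P=mn$, part 1 follows.

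In part 2 there are unique matrices $P_i$ with $X(z^nv)+P_1X(z^{n-1}v)+\dots+P_nXv=0$ for all $v$. For the corresponding $P$ the series $Pf_v$ is a polynomial. Hence $v\mapsto f_v$ is an injective homomorphism $V\to V_P$ compatible with $X$, and the dimensions agree.

The isomorphism in part 3 is induced by $f\mapsto Rf$. In part 4 define $Z$ by $X(zv)=ZXv$ for $v\in U$. Then $f_v=(z-Z)^{-1}Xv$ for $v\in U$. So $P(z)(z-Z)^{-1}$ is a polynomial and $U=V_{z-Z}$.
\end{proof}

\begin{cor}\label{bound}
Let $U\subset V_P$ be a submodule, and let $W\subset Y$ be a subspace containing $X(U)$. Then $\dim U\le n\dim W$. More generally, $\dim(U\cap V_R)\le k\dim W$ for every right divisor $R\in\Pc_k$ of $P$.
\end{cor}

\begin{proof}
The map $X^{(k)}$ embeds $U\cap V_R$ in $W^k$.
\end{proof}

\subsection{Chains and selections}

Fix a Jordan basis $v_c^i$, $1\le i\le s_c$, of $V_P$, so that $(z-a_c)v_c^i=v_c^{i-1}$ and $v_c^0=0$. The sequence of vectors $x_c^i=Xv_c^i\in Y$ is called the \emph{chain} $c$. We call it a \emph{$k$-chain} if $s_c=k$, and \emph{nontrivial} if $s_c\ge2$. Its first three vectors are denoted $x_c$, $x_c'$, $x_c''$. The vectors in a chain may be linearly dependent.

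For a subspace $W\subset Y$ let $\ell_c(W)$ be the length of the longest initial segment of the chain $c$ contained in $W$. Corollary~\ref{bound} gives two equivalent inequalities
\begin{equation}\label{hall}
\sum_c\ell_c(W)\le n\dim W,\qquad\sum_c\bigl(s_c-\ell_c(W)\bigr)\ge n\codim W.
\end{equation}
In particular $x_c\ne0$. Let $S=S(P)$ be the span of all the $x_c$. The kernel of $z-a$ on $V_P$ consists of the classes of $y/(z-a)$ with $P(a)y=0$. Therefore $S$ is the span of the eigenvectors of $P$.

\begin{defn}
A \emph{selection} is a collection of integers $u=(u_c)$ with $0\le u_c\le s_c$. Its \emph{vectors} are the $x_c^i$ with $i\le u_c$, and it \emph{meets} the chain $c$ if $u_c>0$. A selection is \emph{independent} if its vectors are linearly independent, and \emph{basic} if they form a basis of $Y$. It \emph{extends} to $\tilde u$ if $u_c\le\tilde u_c$ for all $c$.
\end{defn}

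Let $U(u)\subset V_P$ be the submodule spanned by the $v_c^i$ with $i\le u_c$. Proposition~\ref{pairs} immediately gives the following.

\begin{lemma}\label{basic}
A basic selection $u$ yields a factorization $P=Q\cdot(z-Z)$ in which $Q$ has type $s-u=(s_c-u_c)$, zero parts being omitted. If the $a_c$ are pairwise distinct, then every submodule of $V_P$ has the form $U(u)$, and every linear right divisor comes from a basic selection.
\end{lemma}

The next lemma compares $P$ with its transpose.

\begin{lemma}\label{dual}
Let $u$ be a selection with $u_c<s_c$ for all $c$. Suppose that its vectors lie in a subspace $W$ and that $\sum_cu_c=n\dim W$. Then $\dim S(P^t)\le\codim W$.
\end{lemma}

\begin{proof}
The map $X^{(n)}\colon U(u)\to W^n$ is bijective. For $y\in W$ the element $P^{-1}y\in V_P$ is sent by $X^{(n)}$ to $(0,\dots,0,y)$, so it belongs to $U(u)$.

Let $w^tP(a)=0$. Then $f\mapsto w^t(Pf)(a)$ is a well defined homomorphism from $V_P$ to $\C[z]/(z-a)$. Such a homomorphism vanishes on the summands of~\eqref{smith} with $a_c\ne a$, and on the image of $z-a$. Hence it vanishes on all $v_c^i$ with $i<s_c$, and so on $U(u)$. Its value at $P^{-1}y$ is $w^ty$. Thus every eigenvector of $P^t$ annihilates $W$.
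\end{proof}

\subsection{Prescribing the chains}

All our counterexamples come from one construction.

\begin{lemma}\label{extend}
Let $V$ be a cyclic $\C[z]$-module and $W$ a finite-dimensional vector space with $\dim V\le n\dim W$. Let $V_0\subset V$ be a submodule and $X\colon V_0\to W$ a linear map with injective $X^{(n)}$. Then $X$ can be extended to $V$ so that $X^{(n)}$ remains injective.
\end{lemma}

\begin{proof}
Submodules of $V$ are cyclic. By induction we may therefore assume that $V=V_0\oplus\C v$ as a vector space, with $(z-a)v\in V_0$. Since $V$ is cyclic, $(z-a)V$ has codimension at most one, so it equals $V_0$.

For $\phi=\sum\phi_iz^i\in W^*[z]$ put $\ha{\phi,v'}=\sum\phi_i\bigl(X(z^iv')\bigr)$. As $\dim V_0<n\dim W$, some nonzero $\phi$ of degree less than $n$ vanishes on $V_0$. Take such a $\phi$ of least degree. It is enough to choose $Xv$ so that $\ha{\phi,v}\ne0$, for then $X^{(n)}v\notin X^{(n)}V_0$.

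We have $z^iv-a^iv\in V_0$, so $\ha{\phi,v}$ differs from $\phi(a)(Xv)$ by a constant independent of $Xv$. This settles the case $\phi(a)\ne0$. Otherwise $\phi=(z-a)\psi$. If $\ha{\phi,v}$ were zero, then $\psi$ would vanish on $(z-a)V=V_0$, contrary to the choice of $\phi$.
\end{proof}

\begin{cor}\label{prescribe}
Let $V=\bigoplus_c\C[z]/(z-a_c)^{s_c}$ have dimension $mn$, with pairwise distinct $a_c$. Consider submodules $V_0\subset V_1\subset\dots\subset V_r$ of $V$ and subspaces $W_1\subset\dots\subset W_r$ of $Y$ with $\dim V_k\le n\dim W_k$ for $k\ge1$. Let $X_0\colon V_0\to W_1$ have injective $X_0^{(n)}$; one may take $V_0=0$. Then there are $P\in\Pc_n$ and an isomorphism $V\simeq V_P$ under which $X$ extends $X_0$ and $X(V_k)\subset W_k$ for $k\ge1$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{extend} to $(V_1,W_1),\dots,(V_r,W_r),(V,Y)$ in turn, and then use Proposition~\ref{pairs}(2).
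\end{proof}

\section{Linear divisors}

Here we give a criterion for a selection to extend to a basic one, and use it to find the types that guarantee a linear divisor. From now on $m,n\ge2$. For a partition $s$ we denote by $N_k=N_k(s)$ the number of parts equal to $k$, and we set
$$
E(s)=\sum_c\max(s_c-2,0).
$$

\subsection{Covers}

We use the matroid intersection theorem in the following form.

\begin{theorem}[Edmonds~\cite{Edm70}]\label{edmonds}
Let $(\xi_c)$ and $(\eta_c)$ be two families of vectors indexed by a finite set $\Omega$. The largest size of a subset of $\Omega$ on which both families are linearly independent is
$$
\min_{K\subset\Omega}\bigl(\dim\ha{\xi_c\mid c\in K}+\dim\ha{\eta_c\mid c\notin K}\bigr).
$$
\end{theorem}

\begin{defn}
A \emph{cover} is a pair of subspaces $A\subset S\subset B$ of $Y$ such that every nontrivial chain satisfies $x_c\in A$ or $x_c'\in B$. Its \emph{slack} is $\sigma(A,B)=\dim A-\codim B$.
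\end{defn}

\begin{prop}\label{complete}
Let $u$ be an independent selection whose vectors span $C$. Then $u$ extends to a basic selection in each of the following cases:
\begin{enumerate}
\item $C+S=Y$;
\item $\sigma(A,B)\ge\dim(A\cap C)$ for every cover with $B\supset C$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case we complete a basis of $C$ by vectors $x_c$. These come from chains that $u$ does not meet, because they lie outside $C$.

In the second case apply Theorem~\ref{edmonds} to the set of nontrivial chains, with $\xi_c$ the image of $x_c$ in $Y/C$ and $\eta_c$ the image of $x_c'$ in $Y/(S+C)$. A subset $K$ defines the cover
$$
A=\ha{x_c\mid c\in K},\qquad B=S+C+\ha{x_c'\mid c\notin K}.
$$
The corresponding term in the minimum equals
$$
\dim A-\dim(A\cap C)+\dim B-\dim(S+C)\ge\codim(S+C).
$$
So there is a set of chains whose $\xi_c$ are independent and whose $\eta_c$ form a basis of $Y/(S+C)$. None of them is met by $u$. Add the first two vectors of each of them to $u$. Reducing a linear relation first modulo $S+C$ and then modulo $C$ shows that the new selection is independent. It falls under the first case.
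\end{proof}

For a cover put $\eps_c(A,B)=\ell_c(A)+\ell_c(B)-s_c$. We have $\ell_c(B)\ge1$ for all chains, and $\ell_c(A)+\ell_c(B)\ge2$ for the nontrivial ones. Together with~\eqref{hall} this gives
\begin{equation}\label{count}
\eps_c(A,B)\ge-\max(s_c-2,0),\qquad n\,\sigma(A,B)\ge\sum_c\eps_c(A,B).
\end{equation}

\begin{cor}\label{solvent}
If $E(s)<n$, then all covers have nonnegative slack, and a basic selection exists.
\end{cor}

\begin{proof}
By~\eqref{count} the integer $\sigma(A,B)$ is greater than $-1$. Now apply Proposition~\ref{complete}(2) to $u=0$.
\end{proof}

\subsection{Existence of a linear divisor}

\begin{theorem}\label{th-one}
Let $s$ be a partition of $mn$, and let $a_c$ be pairwise distinct complex numbers.
\begin{enumerate}
\item If $E(s)<n$, then every $P\in\Pc_n$ of type $s$, and every $P\in\Pc_n$ with determinant $\prod(z-a_c)^{s_c}$, has a linear right divisor.
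\item If $E(s)\ge n$, then some $P\in\Pc_n$ with elementary divisors $(z-a_c)^{s_c}$ has none.
\end{enumerate}
\end{theorem}

\begin{proof}
The type of a polynomial with the given determinant is obtained by subdividing the parts of $s$, which does not increase $E$. So part 1 follows from Corollary~\ref{solvent} and Lemma~\ref{basic}.

For part 2 choose integers $0\le\tau_c\le\max(s_c-2,0)$ with sum $n$, and let $K$ be the set of $c$ with $\tau_c>0$. Then $|K|\le n$. In the module $V$ of Corollary~\ref{prescribe} the submodule $V_1=U(s-\tau)$ has dimension $(m-1)n$. Fix a hyperplane $H\subset Y$. We shall find $P$ such that $X(V_1)\subset H$ and such that $x_c,x_c'$ are linearly dependent for all $c\in K$. This is enough. Indeed, a basic selection has a vector outside $H$, so $u_c>s_c-\tau_c\ge2$ for some $c\in K$, and then it is not independent.

If $m=2$, then $H$ is a line, and Corollary~\ref{prescribe} with $V_0=0$ gives such a $P$. Let $m\ge3$, and choose a plane in $H$ with basis $e_1,e_2$. Let $V_0\subset V_1$ be spanned by $v_c^1,v_c^2$ for $c\in K$. Put $X_0v_c^1=w_c$ and $X_0v_c^2=0$, where the vectors $w_c$ of this plane are still to be chosen. The map $X_0^{(n)}$ is injective exactly when the $2|K|$ functionals
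$$
\phi\mapsto\phi(a_c)(w_c),\qquad\phi\mapsto\phi'(a_c)(w_c),\qquad c\in K,
$$
are independent on the space of pairs $\phi=(\phi_1,\phi_2)$ of polynomials of degree less than $n$.

If $K$ is a disjoint union of sets $K_1,K_2$ of size at most $n/2$, take $w_c=e_i$ for $c\in K_i$ and use Hermite interpolation. Otherwise $|K|=n=2r+1$. Write $K=K_1\sqcup K_2\sqcup\{o\}$ with $|K_i|=r$. Take $w_c=e_i$ on $K_i$ and $w_o=e_1+e_2$. A common zero of the functionals has $\phi_i=\kappa_if_i^2$, where $f_i=\prod_{c\in K_i}(z-a_c)$ and $\kappa_i\in\C$. The two conditions at $a_o$ force $\kappa_1=\kappa_2=0$, provided that
$$
\sum_{c\in K_1}\frac1{a_o-a_c}\ne\sum_{c\in K_2}\frac1{a_o-a_c}.
$$
If these sums are equal, exchanging an element of $K_1$ with one of $K_2$ makes them different. Then we have $2n$ functionals with no nonzero common zero on a space of dimension $2n$, so they are independent. In both cases Corollary~\ref{prescribe} gives the required $P$.
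\end{proof}

\section{Complete factorization}

In this section we classify the types for which every polynomial splits.

\subsection{The classification}

Put $T(s)=2N_2+3N_3$.

\begin{defn}
A partition $s$ is \emph{$n$-admissible} if it satisfies at least one of the following conditions:
\begin{enumerate}
\item[(A)] $E(s)\le1$;
\item[(B)] all parts of $s$ are at most $3$, \ $N_3<n$, \ and \ $T(s)<4n$;
\item[(C)] $E(s)+N_2<n$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{th-main}
Let $m,n\ge2$, let $s$ be a partition of $mn$, and let $a_c$ be pairwise distinct complex numbers.
\begin{enumerate}
\item If $s$ is $n$-admissible, then every $P\in\Pc_n$ of type $s$, and every $P\in\Pc_n$ with determinant $\prod(z-a_c)^{s_c}$, splits.
\item If $s$ is not $n$-admissible, then some $P\in\Pc_n$ with elementary divisors $(z-a_c)^{s_c}$ does not split.
\end{enumerate}
\end{theorem}

We prove part 1 by removing one linear factor at a time in such a way that the type stays admissible. This is easy for (A) and (C). For (B) we first show that a $3$-chain can be shortened (Proposition~\ref{reach}), and then that $T$ can be lowered enough at the same time (Proposition~\ref{step}). Part 2 is proved in subsection~\ref{sub-nec}.

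\subsection{Chains of length three}

\begin{prop}\label{reach}
If the type of $P\in\Pc_n$ satisfies {\rm(B)} and $N_3\ge1$, then some basic selection meets a $3$-chain.
\end{prop}

\begin{proof}
Here $E=N_3<n$, so all covers have nonnegative slack. If $(A,B)$ and $(A',B')$ are covers, then so are their \emph{join} $(A+A',B\cap B')$ and their \emph{meet} $(A\cap A',B+B')$. The slacks of the join and the meet add up to $\sigma(A,B)+\sigma(A',B')$.

Call a cover \emph{tight} if its slack is zero, and call $\dim A=\codim B$ its \emph{height}. The cover $(0,Y)$ is tight, and tight covers are closed under join and meet. This has two consequences. First, a tight cover is determined by either of its two subspaces. Second, there is a largest tight cover $(A,B)$, in the sense that $A'\subset A$ and $B'\supset B$ for every tight $(A',B')$. Let $j$ be its height. All other tight covers have smaller height.

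Suppose that no basic selection meets a $3$-chain. Then Proposition~\ref{complete}(2) gives the following.
\begin{itemize}
\item[$(*)$] Let an initial segment of a $3$-chain $c$ be linearly independent, with span $C\ne0$. Then some cover $(A',B')$ has $B'\supset C$ and $\sigma(A',B')<\dim(A'\cap C)$. If $C\cap S=\ha{x_c}$, then this cover is tight and $x_c\in A'$.
\end{itemize}
Taking $C=\ha{x_c}$, we see that $x_c\in A$ for every $3$-chain. In particular $j\ge1$.

Let $\alpha$ be the number of $3$-chains with $\ell_c(B)=2$, and $\beta$ the number of those with $\ell_c(B)=1$. We call the latter \emph{steep}. By~\eqref{hall},
\begin{equation}\label{ab}
N_2+\alpha+2\beta\ge nj.
\end{equation}
Hence $T\ge2N_2+3\alpha+3\beta\ge\frac32nj$. Since $T<4n$, we get $j\le2$.

A steep chain $c$ has $x_c'\notin S$. Applying $(*)$ to its first two vectors, we get a tight cover $(A_c,B_c)$ with $x_c\in A_c$ and $x_c'\in B_c$. It differs from $(A,B)$ because $x_c'\notin B$. So steep chains can exist only if $j=2$, and then $(A_c,B_c)$ has height one and $A_c=\ha{x_c}$.

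\smallskip
\emph{Case $j=1$.} There are no steep chains, so $\eps_c(A,B)\ge0$ for all $c$. By~\eqref{count} all these numbers vanish. Take a $3$-chain $c$. Then $x_c\in A$, $x_c'\in B\setminus A$ and $x_c''\notin B$, so these vectors span a space $C$ of dimension three. Let $(A',B')$ be the cover given by $(*)$. We have $0\ne A'\cap C\subset B\cap C=\ha{x_c,x_c'}$.

If $\dim(A'\cap C)=1$, then $(A',B')$ is tight of positive height, so it equals $(A,B)$. This is impossible, as $x_c''\in B'$. If $\dim(A'\cap C)=2$, then $\sigma(A',B')\le1$ and $x_c,x_c'\in A'$. The meet of $(A,B)$ and $(A',B')$ is $(A,Y)$, which has slack $1$. Their join is not tight, since $A+A'\ne A$. Hence $\sigma(A',B')\ge2$, a contradiction.

\smallskip
\emph{Case $j=2$.} It suffices to prove that $\alpha\ge\beta$, because then~\eqref{ab} gives
$$
T\ge2N_2+3\alpha+3\beta\ge2(N_2+\alpha+2\beta)\ge4n.
$$
We may assume that $\beta>0$. Suppose that two steep chains $c,d$ have different covers. Then $A_c\ne A_d$ and $B_c\cap B_d=B$. So $x_c\notin A_d$ and $x_c'\notin B_d$, which contradicts the definition of a cover. Thus all steep chains have the same cover $(A_1,B_1)$.

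We claim that every steep chain $c$ has $x_c''\in B_1$. If not, then $x_c'$ and $x_c''$ are independent modulo $S$. Now $(*)$ gives a tight cover $(A',B')$ with $x_c\in A'$ and $x_c',x_c''\in B'$. It differs from $(A,B)$, so $A'=\ha{x_c}=A_1$ and hence $B'=B_1$. This contradiction proves the claim.

It follows that $\eps_c(A_1,B_1)\ge1$ for each of the $\beta$ steep chains. By~\eqref{count}, at least $\beta$ chains $d$ have $\eps_d(A_1,B_1)=-1$, and they are $3$-chains. They are not steep, so $2\le\ell_d(B)\le\ell_d(B_1)\le2$. Therefore $\alpha\ge\beta$.
\end{proof}

\begin{prop}\label{step}
Suppose that the type $s$ of $P\in\Pc_n$ satisfies {\rm(B)}, that $N_3\ge2$, and that $\dim S(P)\le\dim S(P^t)$. Then $s-u$ is $(n-1)$-admissible for some basic selection $u$.
\end{prop}

\begin{proof}
Call a basic selection \emph{good} if it meets a $3$-chain. Good selections exist by Proposition~\ref{reach}, and they satisfy $N_3(s-u)\le N_3-1<n-1$. If $N_3=2$, then $s-u$ satisfies (A). So let $N_3\ge3$, and hence $n\ge4$.

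Define the \emph{gain} of any selection by $\gamma(u)=T(s)-T(s-u)$. A $2$-chain met by $u$ contributes $2$ to it. A $3$-chain contributes $1$ if $u_c=1$, and $3$ if $u_c\ge2$. The gain does not decrease when $u$ is extended. Suppose that the proposition fails. Then $T(s-u)\ge4(n-1)$ for all good $u$, that is,
\begin{equation}\label{gain}
\gamma(u)\le T-4n+4\le3,\qquad\text{where }T=T(s).
\end{equation}
By Proposition~\ref{complete}(1) this implies:
\begin{itemize}
\item[$(**)$] if an independent selection meets a $3$-chain and has gain at least $4$, then its vectors and $S$ together do not span $Y$.
\end{itemize}

\smallskip
\emph{Step 1.} Let $M$ be the span of the first vectors of the nontrivial chains. We show that $\dim M=2$.

Choose a good $u$ for which the number $h$ of its vectors in nontrivial chains is largest, and let $C$ be the span of these $h$ vectors. Then $C+S=Y$. Also $M\subset C$. Otherwise we could add to these vectors the first vector of another nontrivial chain, and Proposition~\ref{complete}(1) would give a good selection with larger $h$. Clearly $h\le\gamma(u)$. Therefore
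\begin{equation}\label{h}
\dim M\le h\le3,\qquad T\ge4n-4+h,\qquad\codim S\le h-\dim M.
\end{equation}
In particular $T\ge4n-3$. Together with $N_3\le n-1$ this gives $N_2>0$ and
$$
N_2+N_3=\tfrac12(T-N_3)\ge\tfrac12(3n-2)>n.
$$
So $\dim M\ge2$ by~\eqref{hall}, and some $2$-chain and some $3$-chain have linearly independent first vectors. If $\dim M=3$, then $S=Y$ by~\eqref{h}. Adding to these two vectors the first vector of a third nontrivial chain, we get an independent selection of gain at least $4$, contrary to $(**)$. Thus $\dim M=2$. By~\eqref{h} we now have $T\ge4n-2$ and $\codim S\le1$.

\smallskip
\emph{Step 2.} Let $\mu$ be the number of $3$-chains with $x_c'\in M$, and $\nu=N_3-\mu$ the number of the others. By~\eqref{hall} and the definition of $T$,
\begin{equation}\label{munu}
N_2+N_3+\mu\le2n,\qquad T=2(N_2+N_3+\mu)+\nu-\mu.
\end{equation}
If $\nu=0$, then $T\le4n-3$, which is false. So $\nu\ge1$.

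Let $c$ be any $3$-chain with $x_c'\notin M$. Let $d$ be any nontrivial chain with $x_d\notin\ha{x_c}$; such chains exist by Step 1. The vectors $x_c,x_c',x_d$ form an independent selection of gain at least $4$. By $(**)$ the space $S$ is a hyperplane and $x_c'\in S$. Moreover $x_c''\in S$ and $x_d'\in S$, since otherwise we could add one of these vectors to the selection and again contradict $(**)$. As $\codim S=1$, formula~\eqref{h} gives $h=3$ and $T=4n-1$.

\smallskip
\emph{Step 3.} Let $p$ be the number of $2$-chains whose second vector is outside $S$. By Step 2, the $\nu$ chains of length three with $x_c'\notin M$ lie entirely in $S$. The other $\mu$ chains of length three have $\ell_c(S)\ge2$. Hence~\eqref{hall} for $S$ gives
$$
p+\mu\ge n,
$$
and in particular $p\ge1$. Again by Step 2, the first vector of each of these $p$ chains is proportional to the first vector of each of the $\nu$ chains. So all $p+\nu$ first vectors lie on one line, and~\eqref{hall} gives $p+\nu\le n$. Therefore $\nu\le\mu$. Since $T=4n-1$, formula~\eqref{munu} now forces $N_2+N_3+\mu=2n$.

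Consider the selection made of the first vectors of all nontrivial chains and the second vectors of the $\mu$ chains. It has $2n$ vectors, they lie in $M$, and it exhausts no chain. By Lemma~\ref{dual},
$$
\dim S(P^t)\le m-2<m-1=\dim S(P),
$$
contrary to the hypothesis.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{th-main}(1)]
Put $f(0)=f(1)=0$, $f(2)=1$, and $f(k)=k-2$ for $k\ge3$. Then $f$ is nondecreasing and $E+N_2=\sum_cf(s_c)$. We have $f(k)+f(l)\le f(k+l)$: this is clear if $k$ or $l$ equals $1$, and otherwise it follows from $f(k)\le k-1$. So subdividing the parts of $s$ preserves (C). It plainly preserves (A) and (B) as well. Hence it is enough to treat polynomials of type $s$.

We use induction on $n$. Each of the three conditions implies $E<n$, so a basic selection exists by Corollary~\ref{solvent}. This settles the case $n=2$. For $n\ge3$ it suffices, by Lemma~\ref{basic}, to find a basic selection $u$ for $P$ or for $P^t$ such that $s-u$ is $(n-1)$-admissible.

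If (A) holds, any basic selection will do. Suppose that (C) holds and $s_d\ge4$ for some $d$. If $S=Y$, then some basic selection meets $d$ by Proposition~\ref{complete}(1), and $f(s_d-1)<f(s_d)$. If $S\ne Y$, then any basic selection has $u_c\ge2$ for some $c$, and $f(s_c-2)<f(s_c)$. In both cases $\sum_cf(s_c-u_c)<n-1$, as required.

If (C) holds and all parts are at most $3$, then (B) holds too. So the only remaining case is (B) with $N_3\ge2$. Here Proposition~\ref{step} applies to $P$ or to $P^t$.
\end{proof}

\subsection{Necessity}\label{sub-nec}

Let $P$ have pairwise distinct $a_c$, and suppose that $P=(z-Z_n)\cdots(z-Z_1)$. The right divisors $(z-Z_i)\cdots(z-Z_1)$ give submodules
$$
0=U_0\subset U_1\subset\dots\subset U_n=V_P,\qquad\dim U_i=mi.
$$
Each of them has the form $U(u)$, and we say that it meets a chain if $u$ does. If $V'$ is a submodule with $X(V')\subset W$, then by Corollary~\ref{bound}
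\begin{equation}\label{flag}
\dim(U_i\cap V')\le i\dim W,\qquad\dim U_i/(U_i\cap V')\ge i\codim W.
\end{equation}
We choose $P$ so that these inequalities prevent certain chains from ever being met. In the next two propositions $s$ is a partition of $mn$ and the $a_c$ are any pairwise distinct numbers.

\begin{prop}\label{ex-long}
Suppose that $s$ has a part greater than $3$ and that $E<n\le E+N_2$. Then some $P\in\Pc_n$ with elementary divisors $(z-a_c)^{s_c}$ does not split.
\end{prop}

\begin{proof}
Call the chains with $s_c\ge4$ \emph{long}. Call all $3$-chains, and some $n-E$ of the $2$-chains, \emph{blocking}. Let $V_1\subset V_2$ be the submodules given by the following selections.
$$
\begin{array}{l|cc}
&V_1&V_2\\\hline
\text{long}&2&2\\
\text{blocking}&1&s_c-1\\
\text{other}&0&s_c
\end{array}
$$
Then $\codim V_2=n$, and $\dim V_1\le n$ because $2\le s_c-2$ for long chains. By Corollary~\ref{prescribe} there is a $P$ for which $X(V_1)$ lies in a line and $X(V_2)$ lies in a hyperplane.

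Suppose that $P$ splits. Put $p(U)=\dim(U\cap V_1)$ and $q(U)=\dim U/(U\cap V_2)$, so that $p(U_i)\le i\le q(U_i)$ by~\eqref{flag}. Both functions are sums over the chains of contributions that do not decrease with $u_c$. A chain that is not long contributes at least as much to $p$ as to $q$.

Let $U_i$ be the first submodule that meets a long chain. Then $p(U_{i-1})\ge q(U_{i-1})$, so $p(U_{i-1})=i-1$. As $p(U_i)\le i$, the long chains contribute exactly $1$ to $p(U_i)$. So $U_i$ meets just one of them, with $u_c=1$, and they contribute nothing to $q(U_i)$. Hence $p(U_i)>q(U_i)$, a contradiction.
\end{proof}

\begin{prop}\label{ex-three}
Suppose that all parts of $s$ are at most $3$, that $2\le N_3<n$, and that $T\ge4n$. Then some $P\in\Pc_n$ with elementary divisors $(z-a_c)^{s_c}$ does not split.
\end{prop}

\begin{proof}
Note that $m\ge4$. Put $r=\lfloor N_3/2\rfloor$, so that $1\le r<n/2$. Choose two disjoint classes I and II of $3$-chains, each of size $r$. The number of the remaining nontrivial chains is
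$$
N_2+N_3-2r=\tfrac12(T-N_3-4r)\ge2n-3r-\tfrac12,
$$
and hence at least $2n-3r$. Choose among them disjoint classes III and IV of sizes $n-r$ and $n-2r$. Define submodules $V_1\subset V_2\subset V_3\subset V_4$ by the following selections.
$$
\begin{array}{l|cccc}
&V_1&V_2&V_3&V_4\\\hline
\text{I}&0&2&2&2\\
\text{II}&1&1&1&3\\
\text{III}&1&1&s_c-1&s_c-1\\
\text{IV}&0&1&s_c-1&s_c\\
\text{other}&0&0&s_c&s_c
\end{array}
$$
Their dimensions are $n$, $2n$, $(m-2)n$ and $(m-1)n$. By Corollary~\ref{prescribe} there is a $P$ for which $X$ maps them into subspaces of dimensions $1$, $2$, $m-2$ and $m-1$.

Suppose that $P$ splits. For $k=1,2$ put $p_k(U)=\dim(U\cap V_k)$ and $q_k(U)=\dim U/(U\cap V_{5-k})$. Then $p_k(U_i)\le ki\le q_k(U_i)$ by~\eqref{flag}. Only chains of the four classes contribute to $(p_1,p_2;q_1,q_2)$, and their contributions are as follows.
$$
\begin{array}{l|ccc}
&u_c=1&u_c=2&u_c=3\\\hline
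\text{I}&(0,1;0,0)&(0,2;0,0)&(0,2;1,1)\\
\text{II}&(1,1;0,0)&(1,1;0,1)&(1,1;0,2)
\end{array}
$$
$$
\begin{array}{l|cc}
&0<u_c<s_c&u_c=s_c\\\hline
\text{III}&(1,1;0,0)&(1,1;1,1)\\
\text{IV}&(0,1;0,0)&(0,1;0,1)
\end{array}
$$

Let $U_i$ be the first submodule that meets a chain of class I or II. By the second table $p_k(U_{i-1})\ge q_k(U_{i-1})$, so both sides equal $k(i-1)$. Equality for $k=2$ shows that $U_{i-1}$ exhausts every chain of class III or IV that it meets. Hence the increments from $U_{i-1}$ to $U_i$ are sums of table entries over the newly met chains. They satisfy
$$
\Delta p_1\le1\le\Delta q_1,\qquad\Delta p_2\le2\le\Delta q_2.
$$

Since $\Delta q_1\ge1$, some new chain of class I or III is exhausted. If it has class I, then $\Delta p_2\le2$ leaves no room for another new chain of the four classes, and $\Delta q_2=1$. If it has class III, then $\Delta p_1\le1$ excludes new chains of class II, so a chain of class I is met. Now $\Delta p_2\le2$ shows that this chain has $u_c=1$ and that there are no further new chains of the four classes. Again $\Delta q_2=1$. Both cases contradict $\Delta q_2\ge2$.
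\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}(2)]
If $E\ge n$, use Theorem~\ref{th-one}(2). Let $E<n$. If some part exceeds $3$, then the failure of (C) allows us to apply Proposition~\ref{ex-long}. Otherwise $N_3=E<n$. The failure of (A) and (B) then gives $N_3\ge2$ and $T\ge4n$, and Proposition~\ref{ex-three} applies.
\end{proof}

\begin{remark}
The smallest instance of Proposition~\ref{ex-long} can be checked by hand. Let $J$ be the nilpotent Jordan block of size two. The polynomial $z^3-z^2+J$ has type $(4,2)$. A solution of $Z^3-Z^2+J=0$ commutes with $J$, which leaves only $Z=1-J$. The quotient is $z^2-(z+1)J$. A solution of $Z^2-JZ-J=0$ would be nilpotent, so $Z^2=0$ and $J(Z+1)=0$, which is impossible.
\end{remark}

\subsection{Consequences}

\begin{cor}
A polynomial $P\in\Pc_n$ with at least $(m-1)n$ elementary divisors splits. In particular, this holds if $P$ has at least $(m-1)n$ distinct eigenvalues. There is a polynomial with $(m-1)n-1$ distinct eigenvalues and no linear right divisor.
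\end{cor}

\begin{proof}
The hypothesis says that $\sum_c(s_c-1)\le n$. If no part exceeds $2$, then (A) holds. Otherwise $E+N_2<\sum_c(s_c-1)$, and (C) holds. For the last claim apply Theorem~\ref{th-one}(2) to the partition $(n+2,1,\dots,1)$.
\end{proof}

The variety $\Pc_n$ carries the rational $r$-matrix Poisson bracket. Its symplectic leaves are the sets of polynomials with a given Smith normal form~\cite[Section 2]{Sha16}. Since the polynomials in Theorem~\ref{th-main}(2) have cyclic $V_P$, we obtain the following.

\begin{cor}
Let $\chi$ be a monic scalar polynomial of degree $mn$. The symplectic leaf with invariant polynomials $\chi,1,\dots,1$ lies in the image of the multiplication map $\Pc_1\times\dots\times\Pc_1\to\Pc_n$ if and only if the multiplicities of the roots of $\chi$ form an $n$-admissible partition. In that case every leaf with determinant $\chi$ lies in the image.
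\end{cor}

\section{Discussion}

The theorems on linear and quadratic elementary divisors~\cite{MM75,Kru91,Kru92} are the case $E=0$ of Theorem~\ref{th-main}. The rest of condition (A) allows one cubic elementary divisor. As far as we recall, this case occurs in the work of Shavarovskii~\cite{Shv00,Shv12}. We have not had access to the full texts of these two papers, and we claim no novelty for (A) or for individual examples of low degree. What the present paper adds is the sufficiency of (B) and (C), in which the permitted number or size of the higher elementary divisors grows with $n$, and the proof that the list is complete for all $m$ and $n$ and all positions of the eigenvalues. For $n=2$ the three conditions reduce to (A), so the other two appear only from degree three on.

The examples of subsection~\ref{sub-nec} can be read as scheduling problems. The chains are jobs, and the inequalities~\eqref{flag} bound the load of each machine at each time. A connection between factorization and job scheduling was found by Bart and Kroon for rational matrix functions; see the account in~\cite{BGKR08}. We use no results from that theory.

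Several questions remain open. Our classification is complete for lists of degrees, for determinants, and for Smith normal forms with one nontrivial invariant polynomial. For a Smith form with several elementary divisors at one eigenvalue, admissibility is sufficient but need not be necessary. For example, a quadratic polynomial with invariant polynomials $z^4,z,z$ vanishes at $0$ and therefore splits, although $(4,1,1)$ is not $2$-admissible. We do not know the full list of Smith forms that force splitting. We also do not know the analogue of Theorem~\ref{th-one} for a divisor of prescribed degree between $2$ and $n-2$. Finally, the proofs of sufficiency work over any field that contains the eigenvalues, but the exchange argument in Theorem~\ref{th-one}(2) needs characteristic different from two. It would be interesting to see whether the list is longer in characteristic two.

\begin{thebibliography}{BGKR08}

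\bibitem[BGKR08]{BGKR08}
H.~Bart, I.~Gohberg, M.~A.~Kaashoek, A.~C.~M.~Ran, \emph{Factorization of Matrix and Operator Functions: The State Space Method}, Birkh\"auser, Basel, 2008.

\bibitem[DTW76]{DTW76}
J.~E.~Dennis, J.~F.~Traub, R.~P.~Weber, The algebraic theory of matrix polynomials, \emph{SIAM J. Numer. Anal.} \textbf{13} (1976), 831--845.

\bibitem[DM58]{DM58}
A.~L.~Dulmage, N.~S.~Mendelsohn, Coverings of bipartite graphs, \emph{Canad. J. Math.} \textbf{10} (1958), 517--534.

\bibitem[Edm70]{Edm70}
J.~Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, New York, 1970, 69--87.

\bibitem[GLR82]{GLR82}
I.~Gohberg, P.~Lancaster, L.~Rodman, \emph{Matrix Polynomials}, Academic Press, New York, 1982.

\bibitem[Kaz80]{Kaz80}
P.~S.~Kazimirskii, Solution of the problem of separation of a regular factor from a matrix polynomial, \emph{Ukr. Mat. Zh.} \textbf{32} (1980), no.~4, 483--498.

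\bibitem[Kaz81]{Kaz81}
P.~S.~Kazimirskii, \emph{Factorization of Matrix Polynomials} (in Ukrainian), Naukova Dumka, Kiev, 1981.

\bibitem[Kru91]{Kru91}
I.~N.~Krupnik, Decomposition of a matrix pencil into linear factors, \emph{Math. Notes} \textbf{49} (1991), no.~2, 181--185.

\bibitem[Kru92]{Kru92}
I.~Krupnik, Decomposition of a monic matrix polynomial into a product of linear factors, \emph{Linear Algebra Appl.} \textbf{167} (1992), 239--242.

\bibitem[MM75]{MM75}
A.~S.~Markus, I.~V.~Mereutsa, On some properties of simple $\lambda$-matrices, \emph{Mat. Issled.} \textbf{10} (1975), no.~3, 207--213.

\bibitem[Sha16]{Sha16}
A.~Shapiro, Poisson geometry of monic matrix polynomials, \emph{Int. Math. Res. Not. IMRN} (2016).

\bibitem[Shv00]{Shv00}
B.~Z.~Shavarovskii, Factorable polynomial matrices, \emph{Math. Notes} \textbf{68} (2000), no.~4, 507--518.

\bibitem[Shv12]{Shv12}
B.~Z.~Shavarovskii, Factorability of polynomial matrices depending on the powers of their elementary divisors (in Russian), \emph{Zh. Vychisl. Mat. Mat. Fiz.} \textbf{52} (2012), no.~7, 1171--1184.

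\end{thebibliography}

\end{document}
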